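\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\one}[1]{\mathbf 1[#1]}
\newcommand{\up}{^{\uparrow}}

\title{Minimum Bisection with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Minimum Bisection asks for a partition of a weighted graph into two exact halves with the least crossing weight.
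  Its best published approximation ratio is $O(\log n)$, due to R\"acke (2008).
  We show that weak advice about an optimum solution removes the dependence on $n$.
  We use the two advice models of Cohen-Addad, d'Orsi, Gupta, Lee, and Panigrahi (2024) and of Ghoshal, Makarychev, and Makarychev (2025).

  Under Partial Predictions, each vertex discloses its label with probability $\eps$.
  We obtain the expected ratio
  \[
    O(\log(2/\eps))
  \]
  for Minimum Bisection with exact balance, Sparsest Cut with general demands, Multicut, and weighted Correlation Clustering.

  Under Noisy Predictions, each vertex carries one label, which is correct with probability $(1+\eps)/2$.
  We obtain the same ratio for Minimum Bisection with exact balance and for Sparsest Cut with general demands.
  This algorithm builds on the information splitting that Pedrosa and Silva (2026) devised for Vertex Cover.

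  The results hold on all weighted graphs and for all $\eps\in(0,1]$.
  In each model we construct a tree that dominates every cut of the graph and preserves the hidden cut within a factor $O(\log(2/\eps))$ in expectation.
  We prove that this factor is optimal for such trees.
\end{abstract}

\section{Introduction}

Learning-augmented approximation asks how much easier a hard problem becomes when its input includes unreliable information about an optimum solution.
Cohen-Addad~et~al.~\cite{CdGLP24} and, independently, Ghoshal, Makarychev, and Makarychev~\cite{GMM25} proposed two models of such information.
\emph{Partial Predictions} disclose the true labels of a random $\eps$-fraction of the vertices, and \emph{Noisy Predictions} attach to each vertex a label of bias $\eps$.
Both papers treat Max Cut and related constraint satisfaction problems.
Other work covers dense instances~\cite{BEX24}, predictions attached to edges~\cite{ACGSW25}, and Vertex Cover~\cite{PS26}.
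Cohen-Addad~et~al.\ name Sparsest Cut, Minimum Bisection, and Correlation Clustering as further problems to which their models apply, and leave their approximability in these models open.

Our main subject is Minimum Bisection.
R\"acke~\cite{Racke08} approximates it within $O(\log n)$ by replacing the graph with a random tree, and Hajiaghayi~\cite{Haj26} recently achieved the same factor with spanning trees.
The ratio $O(\sqrt{\log n})$ is available if the balance condition is relaxed~\cite{ARV09}, and a constant ratio if, in addition, the graph is semi-random~\cite{MMV12}.
For Multicut and weighted Correlation Clustering the known ratio is also logarithmic~\cite{GVY96,DEFI06}.
Under the Unique Games Conjecture, these two problems and Sparsest Cut with general demands have no constant-factor approximation~\cite{CKKRS06}.
A recent preprint announces a proof of that conjecture~\cite{OpenAI26}.

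Theorems~\ref{thm:partial} and~\ref{thm:noisy} show that either kind of advice replaces the factor $\log n$ in R\"acke's tree approximation of the hidden cut by
\[
  O(\log(2/\eps)).
\]
Thus Minimum Bisection has a constant-factor approximation for every fixed $\eps>0$, and an $o(\log n)$-approximation whenever $\eps=n^{-o(1)}$.
The output is always an exact bisection.
The construction does not use the optimality of the hidden cut, so it serves other cut problems that can be solved on trees.
With partial predictions it also handles partitions into any number of parts.
Theorem~\ref{thm:lower} shows that the quality of our trees is optimal in both models.

Both algorithms begin without looking at the advice.
At a loss of $O(\log K)$, they group the vertices into clusters and give each cluster a \emph{jury} of $K$ vertices whose true labels represent it.
If $K$ is of order $\eps^{-2}\log n$, then the noisy labels estimate all juries accurately at once, but the loss contains a term $\log\log n$.
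If $K$ is independent of $n$, then a constant fraction of the juries give a wrong verdict.
We cannot pay for all these mistakes, because the optimum may be a vanishing fraction of the total edge weight.

Pedrosa and Silva~\cite{PS26} overcome a similar obstacle for Vertex Cover, and we adopt their plan.
They split each noisy label into a sequence of weaker signs, one per iteration.
The voting sets grow fast enough to compensate for the weaker signs, and the cost of each iteration is charged to its progress on the optimum.
Their voting sets are neighborhoods of high-degree vertices.
For cuts, bounded degree is no help, so we grow the juries by contracting clusters.
A contraction across an edge that appears uncut costs almost nothing.
When nearly all edges leaving a cluster appear cut, we merge it into a neighbor, and the hidden cut shrinks in proportion to the cost.
In both operations, wrong verdicts cost something only near the hidden cut, so their total cost is proportional to the optimum.

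\subsection{Models and notation}

Logarithms are binary, and all constants hidden by $O(\cdot)$ are absolute.
Let $G=(V,E)$ have $n$ vertices and positive rational edge weights $w_e$.
For $U\subseteq V$, let $d(U)$ be the weight of the edges with exactly one endpoint in $U$.
The \emph{volume} of a family $\mathcal B$ of disjoint sets is $\vol(\mathcal B):=\sum_{U\in\mathcal B}d(U)$.
For a labeling $x$ of $V$, let $\cut_G(x)$ be the weight of the edges whose endpoints have different labels.

The problems we consider are the following.
\begin{itemize}[itemsep=1pt,topsep=3pt]
  \item \emph{Minimum Bisection} minimizes $\cut_G(x)$ over $x\in\{\pm1\}^V$ with exactly $\lfloor n/2\rfloor$ positive entries.
        Our results hold equally for any other prescribed number of positive entries.
  \item \emph{Sparsest Cut} has nonnegative demands on vertex pairs and minimizes, over $x\in\{\pm1\}^V$, the ratio of $\cut_G(x)$ to the demand separated by $x$.
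  \item \emph{Multicut} minimizes $\cut_G(x)$ over labelings that separate every pair in a given list.
  \item \emph{Correlation Clustering} has an additional set of weighted negative edges and minimizes $\cut_G(x)$ plus the weight of the negative edges not separated by $x$.
\end{itemize}

Fix a hidden labeling $x^*$ and put $k^*:=\cut_G(x^*)$.
In statements about approximation ratios, $x^*$ is an arbitrary optimum solution.

\begin{definition}[Partial Predictions]
  Let $\eps\in(0,1]$.
  Each vertex belongs to a random set $S$ independently with probability $\eps$.
  The advice consists of $S$ and the restriction of $x^*$ to $S$.
\end{definition}

\begin{definition}[Noisy Predictions]
  Let $\eps\in(0,1]$ and $x^*\in\{\pm1\}^V$.
  The advice is a random vector $\widetilde x\in\{\pm1\}^V$ with mutually independent entries and $\E[\widetilde x_v]=\eps x^*_v$.
\end{definition}

\paragraph{Conventions.}
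The rational number $\eps$ is part of the input and may depend on $n$.
Polynomial time means expected time polynomial in the input length.
The graph and $x^*$ are fixed before the advice is drawn, and expectations range over both the advice and the algorithm's coins.

\section{General Framework}

A \emph{cut tree} of $G$ is a rooted tree $T$ with leaf set $V$.
We use the same symbol for a node $N$ and for the set of leaves below it, although a node may have only one child.
The edge from $N$ to its parent $N\up$ has capacity $d(N)$.
Define
\[
  \cut_T(x):=\min_\sigma\sum_{N\text{ not the root}}d(N)\cdot\one{\sigma(N)\ne\sigma(N\up)},
\]
where $\sigma$ ranges over the labelings of the nodes that agree with $x$ on the leaves.
An algorithm that outputs a cut tree has \emph{quality} $\alpha$ if $\E[\cut_T(x^*)]\le\alpha k^*$ for every $G$ and $x^*$.
When constructing trees we assume that $G$ is connected and $n\ge2$, since trees for different components can be joined by edges of capacity zero.

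Our black box is the embedding of Fakcharoenphol, Rao, and Talwar~\cite{FRT04}.
Given a metric $\rho$ on a set $Q$ of at most $K$ points, where $K\ge2$, it samples in polynomial time a rooted tree with leaf set $Q$ and the following properties.
If the edge above each node $N$ has length $\diam(N\up)$, then every root-to-leaf path has length $O(\diam(Q))$, and the expected distance between leaves $u$ and $v$ is $O(\log K)\rho(u,v)$.

\subsection{Progress--balance accounting}

We grow cut trees from the leaves upward.
At any moment we have a forest with leaf set $V$, whose roots are called \emph{clusters}.
The \emph{contracted graph} is obtained from $G$ by contracting each cluster and removing loops.
A \emph{step} partitions the clusters into groups and gives each group a new parent.

The analysis assigns a label $\sigma(N)$ to every node of the forest.
The \emph{payment} $A$ is the total capacity of the forest edges whose ends have different labels.
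The \emph{residual cut} $R$ is the weight of the edges of $G$ that join clusters with different labels.

\begin{lemma}
  \label{lem:accounting}
  If $\sigma$ agrees with $x$ on the leaves, then $|R-\cut_G(x)|\le A$.
  In particular, every cut tree satisfies $\cut_G(x)\le\cut_T(x)$, and a step that pays $a$ increases $R$ by at most $a$.
\end{lemma}

\begin{proof}
  Let $uv$ be an edge counted in exactly one of $R$ and $\cut_G(x)$.
  If $u$ and $v$ lie in one cluster, then $x_u\ne x_v$, and the label changes on the forest path between them.
  Otherwise, it changes on the path from $u$ or from $v$ to its cluster.
  In both cases some node $N$ with $\sigma(N)\ne\sigma(N\up)$ contains exactly one of $u$ and $v$, so $uv$ is counted in $A$.
  For a tree we have $R=0$.
  For a single step, apply the inequality to the contracted graph.
\end{proof}

Suppose a step pays $a$ and changes the residual cut from $R$ to $R'$.
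In analogy with~\cite{PS26}, its \emph{progress} is $P:=R-R'$ and its \emph{balance} is $B:=a-5P$.
The balance is the change in the potential $A+5R$, and Lemma~\ref{lem:accounting} gives
\begin{equation}
  \label{eq:balance}
  B\le6a.
\end{equation}

The next lemma collects standard reductions from graphs to trees; compare~\cite{Racke08}.

\begin{lemma}
  \label{lem:applications}
  A polynomial-time algorithm of quality $\alpha$ for two labels gives expected approximation ratio $\alpha$ for Minimum Bisection and Sparsest Cut.
  If it has quality $\alpha$ for any number of labels, it also gives expected ratio $2\alpha$ for Multicut and Correlation Clustering.
\end{lemma}

\begin{proof}
  Dynamic programming over the label of a node and the number of positive leaves below it finds a bisection $\widehat x$ minimizing $\cut_T$.
  Then $\cut_G(\widehat x)\le\cut_T(\widehat x)\le\cut_T(x^*)$.

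  Let $\mathcal N$ consist of the nodes labeled differently from their parents in a labeling that attains $\cut_T(x^*)$.
  Each pair separated by $x^*$ is separated by some $N\in\mathcal N$, and $\sum_{N\in\mathcal N}d(N)=\cut_T(x^*)$.
  Hence the sparsest of the cuts $(N,V\setminus N)$ has ratio at most $\cut_T(x^*)$ divided by the demand separated by $x^*$.

  For Multicut, the edges above $\mathcal N$ form a multicut of $T$.
  Compute a $2$-approximate multicut of $T$~\cite{GVY97} and label each leaf by its component.
  The result is feasible and costs at most $2\cut_T(x^*)$ in $G$, by Lemma~\ref{lem:accounting}.

  For Correlation Clustering, use the reduction of~\cite{DEFI06}.
  For each negative edge $uv$, attach a new node to $u$ in $T$ by an edge of the same weight, and require that it be separated from $v$.
  This tree has a multicut of cost at most $\cut_T(x^*)$ plus the negative weight not separated by $x^*$.
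  Conversely, the components left by any multicut define a clustering of no greater cost.
\end{proof}

\subsection{From distances to cuts}

A \emph{plan} is an object that comes with nonnegative demands $D(u,v)$ on pairs of vertices.
For a metric $\rho$ and a labeling $x$, write
\[
  D(\rho):=\sum_{u,v}D(u,v)\rho(u,v),
  \qquad\text{and}\qquad
  D(x):=\sum_{u,v}D(u,v)\one{x_u\ne x_v}.
\]
All our demands have bit length polynomial in the size of the graph.
The following lemma is R\"acke's transfer principle~\cite{Racke08}; see also~\cite{AF09}.
We prove it in the form we need.

\begin{lemma}
  \label{lem:transfer}
  Let $H$ be a connected weighted graph with $m\ge1$ edges.
  Suppose that, for every metric $\rho$ on $V(H)$, we can sample in polynomial time a plan with $\E[D(\rho)]\le\alpha\sum_{uv\in E(H)}w_{uv}\rho(u,v)$.
  Then we can sample in polynomial time a plan with $\E[D(x)]\le6\alpha\cut_H(x)$ for every labeling $x$.
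\end{lemma}

\begin{proof}
  Start with prices $p_e:=1$ and repeat the following.
  Let $\rho$ be the shortest-path metric for the lengths $p_e/w_e$.
  Sample plans until $D(\rho)\le2\alpha\sum_ep_e$; by Markov's inequality, each attempt succeeds with probability at least $1/2$.
  Route the demands along shortest paths, and let $z_e$ be the load of $e$ divided by $2\alpha w_e$.
  Then $\sum_ep_ez_e\le\sum_ep_e$.
  Record the plan with weight $\lambda:=1/\max\{1,\max_ez_e\}$, and multiply each $p_e$ by $1+\lambda z_e$.
  Stop when the total weight $s$ reaches $\lceil\log(2m)\rceil$.

  An iteration multiplies $\sum_ep_e$ by at most $1+\lambda$, and $1+t\ge2^t$ for $t\in[0,1]$.
  Hence the final prices satisfy $2^{\sum\lambda z_e}\le p_e\le m\exp(s)$, where the sum is over iterations.
  It follows that $\sum\lambda z_e\le3s$.
  Each iteration has $\lambda=1$ or doubles a price, so there are $O(m\log(2m))$ iterations.

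  Output a recorded plan with probability $\lambda/s$.
  The expected load of every edge $e$ is at most $6\alpha w_e$.
  Every demand separated by $x$ is routed through an edge cut by $x$, which proves the bound.
\end{proof}

\subsection{Juries}

Given a metric $\rho$ on at least $K\ge2$ points, let $r(v)$ be the least radius of a closed ball around $v$ that contains at least $K$ points.
Then $r(v)>0$ and $|r(u)-r(v)|\le\rho(u,v)$.
We first recall the greedy selection used for density nets~\cite{CDG06}.

\begin{lemma}
  \label{lem:net}
  We can assign to every point $v$ a set $J(v)$ of $K$ points within distance $3r(v)$ of $v$, so that any two assigned sets are equal or disjoint.
\end{lemma}

\begin{proof}
  Scan the points by nondecreasing $r(v)$.
  Keep a set of $K$ points nearest to $v$, counting $v$ itself, if it is disjoint from all sets kept so far.
  The set considered for $v$ meets the kept set of some point $c$ with $r(c)\le r(v)$, possibly $c=v$.
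  Let $J(v)$ be that kept set.
  Its points are within distance $r(v)+2r(c)$ of $v$.
\end{proof}

\begin{lemma}
  \label{lem:pairs}
  Let $H$ be a weighted graph with positive weighted degrees $d_H(v)$.
  We can sample in polynomial time two-element sets $\Pi(v)\subseteq V(H)$, any two of them equal or disjoint, such that every labeling $x$ satisfies
  \[
    \E\Big[\sum_{v}d_H(v)\sum_{u\in\Pi(v)}\one{x_u\ne x_v}\Big]\le72\cut_H(x).
  \]
\end{lemma}

\begin{proof}
  Treat each component separately.
  Given a metric, take $\Pi$ from Lemma~\ref{lem:net} with $K=2$, and place demand $d_H(v)$ between $v$ and each member of $\Pi(v)$.
  Since $r(v)\le\rho(u,v)$ for every edge $uv$, we have $D(\rho)\le6\sum_vd_H(v)r(v)\le12\sum_{uv}w_{uv}\rho(u,v)$.
  Apply Lemma~\ref{lem:transfer}.
\end{proof}

An \emph{initial forest} is a forest with leaf set $V$ in which every cluster has children, called \emph{blocks}.
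Every node $N$ other than a cluster has a representative $v_N\in N$.
Every cluster $C$ has a \emph{jury} $J(C)\subseteq V$ of size $K$.
The juries are pairwise disjoint, but a jury need not lie inside its cluster.
For a labeling $x$ and a block $Q$, let $b(Q)$ be the fraction of the jury of $Q\up$ whose label differs from $x_{v_Q}$.
Put
\[
  \Lambda(x):=\sum_{N\text{ strictly below a block}}d(N)\cdot\one{x_{v_N}\ne x_{v_{N\up}}}
  +\sum_{\text{blocks }Q}d(Q)\cdot b(Q).
\]
The construction below applies the random partition of Calinescu, Karloff, and Rabani~\cite{CKR04} at the local scale $r$, in the spirit of the local embeddings of~\cite{ABN07}.
Stopping a tree decomposition at a smaller contracted graph also appears in the work of M\k{a}dry~\cite{Madry10}.

\begin{lemma}
  \label{lem:initial}
  For $2\le K\le n$, we can sample an initial forest in polynomial time, without advice, such that $\E[\Lambda(x)]=O(\log K)\cut_G(x)$ for every labeling $x$.
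\end{lemma}

\begin{proof}
  Regard an initial forest as a plan.
  It has demand $d(N)$ between $v_N$ and $v_{N\up}$ for each $N$ strictly below a block, and demand $d(Q)/K$ between $v_Q$ and each juror of $Q\up$ for each block $Q$.
  Then $D(x)=\Lambda(x)$.
  By Lemma~\ref{lem:transfer}, it suffices to handle a given metric $\rho$.

  Choose $\beta$ uniformly from $[1/8,1/4]$ and order $V$ uniformly at random.
  Assign each vertex $v$ to the first center $c$ with $\rho(c,v)\le\beta r(c)$; the choice $c=v$ always qualifies.
  The blocks are the nonempty classes of this assignment.
  Build the tree of~\cite{FRT04} inside each block and choose representatives arbitrarily.
  Finally, take $J$ from Lemma~\ref{lem:net}, and place blocks with the same set $J(v_Q)$ in one cluster, with that set as its jury.

  Call $c$ a \emph{candidate} for $v$ if $\rho(c,v)\le r(c)/4$.
  In that case $\frac34r(c)\le r(v)\le\frac54r(c)$, so $\rho(c,v)<\min\{r(c),r(v)\}$.
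  Thus every vertex has fewer than $K$ candidates, and every block has fewer than $K$ vertices.
  The block $Q$ containing $v$ satisfies $\diam(Q)\le r(v)$, and hence $r(v_Q)\le2r(v)$.

  Fix an edge $uv$ and let $r_0:=\min\{r(u),r(v)\}$.
  List the candidates for $u$ or $v$ as $c_1,c_2,\ldots$ by nondecreasing $a_i:=\min\{\rho(c_i,u),\rho(c_i,v)\}/r(c_i)$.
  Suppose $u$ and $v$ lie in different blocks, and let $c_i$ be first in the random order among the candidates with $a_i\le\beta$.
  It captures only one of $u$ and $v$, so $a_i\le\beta<a_i+\rho(u,v)/r(c_i)$.
  It also precedes $c_1,\ldots,c_{i-1}$.
  Since $r(c_i)\ge\frac45r_0$,
  \[
    \Prb[u,v\text{ lie in different blocks}]\le\sum_{i<2K}\frac{10\rho(u,v)}{i\cdot r_0}.
  \]
  Using $r(u)+r(v)\le2r_0+\rho(u,v)$, we conclude that
  \begin{equation}
    \label{eq:separation}
    (r(u)+r(v))\cdot\Prb[u,v\text{ lie in different blocks}]=O(\log K)\rho(u,v).
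  \end{equation}

  Give each node $N$ strictly below a block the length $\diam(N\up)$, and give each block $Q$ the length $3r(v_Q)$.
  Then $D(\rho)\le\sum_{uv\in E}w_{uv}\ell_{uv}$, where $\ell_{uv}$ is the total length of those nodes that contain exactly one of $u$ and $v$.
  Condition on the blocks.
  If $u$ and $v$ share a block, then $\ell_{uv}$ has expectation $O(\log K)\rho(u,v)$.
  Otherwise $\ell_{uv}=O(r(u)+r(v))$.
  Together with \eqref{eq:separation}, this gives $\E[\ell_{uv}]=O(\log K)\rho(u,v)$.
\end{proof}

In both analyses we write $\Lambda:=\Lambda(x^*)$ and set $\sigma(N):=x^*_{v_N}$ for the blocks and all nodes below them.

\section{Partial Predictions}

A jury of size about $1/\eps$ usually contains a revealed vertex.
For the juries that do not, we prepare a hierarchy of larger juries in advance.
The cost of a level of this hierarchy grows exponentially with its height, but the probability of needing that level decreases doubly exponentially.

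\subsection{Tree construction}

\begin{algorithm}
  \label{alg:partial}
  Given $G$ and the partial predictions:
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
    \item Sample an initial forest with $K:=\min\{n,\lceil2/\eps\rceil\}$.
          Its clusters have \emph{level} $0$, and the \emph{panel} of such a cluster $C$ is $\{C\}$.
    \item While several clusters remain, apply Lemma~\ref{lem:pairs} to the contracted graph.
          Give clusters with the same pair a common parent on the next level.
          The panel of this parent is the union of the panels of the two members of the pair.
          Let $T_0$ be the resulting tree.
    \item Call a node $C$ of level $0$ \emph{resolved} if $J(C)$ meets $S$, and let $\ell(C)$ be the label of a uniformly random revealed juror.
          Call a higher node $N$ resolved if its panel has a resolved member, and copy $\ell(N)$ from a uniformly random such member.
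    \item If the root is unresolved or has level $0$, return $T_0$.
          Otherwise, descend from the root and stop on each branch at the first node that is unresolved or has level $0$.
          These nodes form the \emph{frontier}.
          The \emph{tag} of a frontier node $N$ is $\ell(N)$ if $N$ is resolved, and $\ell(N\up)$ otherwise.
    \item Delete all nodes above the frontier.
          Give frontier nodes with the same tag a common parent, join these parents to a new root, and return the tree.
  \end{enumerate}
\end{algorithm}

By induction, the panels on level $j$ are pairwise disjoint and have size $2^j$.

\subsection{Approximation guarantee}

\begin{theorem}
  \label{thm:partial}
  For every $\eps\in(0,1]$ and any number of labels, Algorithm~\ref{alg:partial} runs in polynomial time and has quality $O(\log(2/\eps))$.
  Hence, with partial predictions, Minimum Bisection, Sparsest Cut, Multicut, and Correlation Clustering have expected approximation ratio $O(\log(2/\eps))$.
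\end{theorem}

\begin{proof}
  For a node $C$ of level $0$, set $\sigma(C):=\ell(C)$ if $C$ is resolved, and otherwise let $\sigma(C)$ be the true label of a uniformly random juror.
  By symmetry, the juror used is uniform in $J(C)$ in either case.
  A higher node copies $\sigma$ from one of the two members of the pair that defined it, chosen by a fair coin.
  The juries are disjoint, so, given $T_0$, the labeling $\sigma$ is independent of the set of resolved nodes.
  Moreover, given the forest up to level $j$, the labels on that level are independent of the pairs chosen for it.

  The initial forest has expected payment $\E[\Lambda]$.
  If $K=n$, it has one cluster and we are done.
  Otherwise, the nodes of level $0$ are unresolved independently, each with probability $(1-\eps)^K\le1/2$.
  A node of level $j$ is then unresolved with probability at most $2^{-2^j}$.

  Let $R_j$ be the residual cut on level $j$, and put
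  \[
    L_j:=\sum_{N\text{ of level }j}d(N)\sum_{N'\in\Pi(N)}\one{\sigma(N)\ne\sigma(N')}.
  \]
  Both quantities are zero from the level of the root onward.
  The edges of $T_0$ between levels $j$ and $j+1$ pay at most $L_j$.
  Lemmas~\ref{lem:accounting} and~\ref{lem:pairs} give $R_0\le k^*+A_0$, where $A_0$ is the initial payment, as well as $R_{j+1}\le R_j+L_j$ and $\E[L_j]\le72\E[R_j]$.
  Therefore
  \[
    \E[L_j]\le73^{j+1}(k^*+\E[\Lambda]).
  \]

  In the output tree, keep $\sigma$ on the surviving nodes and label each new parent by its tag.
  Consider the edge above a surviving node $N$ of level $j$.
  If it is an edge of $T_0$, then $N$ has an unresolved proper ancestor.
  This event is independent of $\sigma$ given $T_0$, and its probability is at most $\sum_{i>j}2^{-2^i}\le2^{-2^j}$.
  Such edges on level $j$ therefore pay at most $2^{-2^j}\E[L_j]$ in expectation.

  Otherwise $N$ lies on the frontier.
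  If $N$ is resolved, then $j=0$ and its tag equals $\sigma(N)$, so it pays nothing.
  For the remaining case, condition on $T_0$, on the labels of level $0$, and on the event that $N$ is unresolved and $N\up$ is resolved.
  By symmetry, $\ell(N\up)$ is the label of a uniform member of the union of the panels of the nodes in $\Pi(N)\setminus\{N\}$, chosen independently of $\sigma(N)$.
  For each such node $N'$, the value $\sigma(N')$ is likewise the label of a uniform member of its panel.
  It is independent of $\sigma(N)$, because the two panels are disjoint.
  Thus, under this conditioning,
  \[
    \Prb[\ell(N\up)\ne\sigma(N)]\le\sum_{N'\in\Pi(N)}\Prb[\sigma(N')\ne\sigma(N)].
  \]
  The frontier nodes of level $j$ consequently pay at most $2^{-2^j}\E[L_j]$ in expectation.

  Let $A$ be the payment before the new root is added, or the whole payment if $T_0$ is returned.
  By Lemma~\ref{lem:initial},
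  \[
    \E[A]\le\E[\Lambda]+2\sum_{j\ge0}2^{-2^j}73^{j+1}(k^*+\E[\Lambda])=O(\log K)k^*.
  \]
  The children of the new root have distinct labels.
  Their volume is therefore twice the residual cut, which is at most $k^*+A$ by Lemma~\ref{lem:accounting}.
  Hence $\E[\cut_T(x^*)]=O(\log K)k^*$, and Lemma~\ref{lem:applications} gives the approximation ratios.
\end{proof}

\section{Noisy Predictions}

With noisy labels, the algorithm cannot tell which juries have failed, so it cannot select a frontier as above.
It instead builds every level adaptively, using the verdicts to decide where to contract.
Each step then needs verdicts that are independent of the forest built so far.

\subsection{Information splitting}

The signs constructed by Pedrosa and Silva~\cite{PS26} have conditional biases that vary slightly with the earlier signs.
We need estimates whose error tends to zero over the rounds, so we use a variant that produces exactly independent signs.
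Its existence is an instance of the fact that randomized response simulates every mechanism that is at least as private~\cite{KOV15}.

\begin{lemma}
  \label{lem:splitting}
  Let $\eta_1,\ldots,\eta_h\in[0,1)$ be rationals with sum at most $\eps$.
  From $\widetilde x$ we can generate in polynomial time mutually independent signs $\widetilde X^{(i)}_v$, for $v\in V$ and $1\le i\le h$, with $\E[\widetilde X_v^{(i)}]=\eta_ix^*_v$.
\end{lemma}

\begin{proof}
  For $y\in\{\pm1\}^h$, let $p_\pm(y):=2^{-h}\prod_i(1\pm\eta_iy_i)$ and $p:=(p_++p_-)/2$.
  Put
  \[
    \kappa(y):=\frac{p_+(y)-p_-(y)}{p_+(y)+p_-(y)}=\tanh\Big(\sum_iy_i\operatorname{artanh}\eta_i\Big).
  \]
  The function $\tanh$ is odd, increasing, and subadditive on $[0,\infty)$, so $|\kappa(y)|\le\sum_i\eta_i\le\eps$.
  Independently for each $v$, draw $y$ from $p$.
  Output $y$ with probability $(1+\widetilde x_v\kappa(y)/\eps)/2$, and output $-y$ otherwise.
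  Since $p$ is even and $\kappa$ is odd, a given vector $y$ is output with probability $p(y)(1+\widetilde x_v\kappa(y)/\eps)$.
  Averaging over $\widetilde x_v$ gives $p(y)(1+x^*_v\kappa(y))$.
  This equals $p_+(y)$ if $x_v^*=1$ and $p_-(y)$ if $x^*_v=-1$.
\end{proof}

\subsection{Iterated contraction}

Fix an absolute integer $\Gamma$ such that $\Gamma\cdot2^{j-14}\ge14j^{15}$ for all $j\ge1$, and set
\[
  K:=\min\{n,\lceil\Gamma/\eps^2\rceil\},\qquad
  \eta_j:=\frac{\eps}{4j^4},\qquad
  \mu_j:=\frac1{16j^2},\qquad
  \delta_j:=2^{-13j^3}.
\]
Since $\sum_j(j^2+1)\eta_j<\eps$, Lemma~\ref{lem:splitting} provides $j^2+1$ sign vectors of bias $\eta_j$ for each round $j\le\lceil\log n\rceil$.
The algorithm makes no other use of the advice.

Every cluster $C$ carries a jury $J(C)$ and an \emph{offset} $\theta(C)$.
The offset keeps a divided jury from changing its verdict repeatedly.
A \emph{poll} in round $j$ takes the next unused sign vector $\widetilde X$ of that round and computes, for every cluster,
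\[
  \widehat g(C):=\theta(C)+\frac1{\eta_j|J(C)|}\sum_{v\in J(C)}\widetilde X_v,
  \qquad\text{and}\qquad
  z(C):=\sgn\widehat g(C),
\]
where $\sgn0:=1$.
An edge of the contracted graph is \emph{suspect} if its ends have different verdicts $z$.
A cluster $C$ is an \emph{island} if its suspect edges weigh at least $\frac9{10}d(C)$.

\begin{algorithm}
  \label{alg:noisy}
  Given $G$ and the sign vectors, perform the following, and return the tree as soon as only one cluster remains.
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
    \item Sample an initial forest with juries of size $K$, and set all offsets to $0$.
    \item For rounds $j=1,2,\ldots,\lceil\log n\rceil$:
          \begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2em,itemsep=2pt,topsep=2pt]
            \item \emph{Sharpening.}
                  Take a poll.
                  Give each cluster $C$ its own parent, with jury $J(C)$ and offset $\theta(C)+2\mu_jz(C)$.
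            \item \emph{Absorption.}
                  Draw $\tau$ uniformly from $\{0,\ldots,j^2-1\}$ and perform the following step $\tau$ times.
                  Take a poll and flip a fair coin for every cluster.
                  Each island with heads picks an incident edge of the contracted graph with probability proportional to its weight, and \emph{joins} the other end if that end has tails.
                  Each cluster that joins no other cluster receives a parent, shared with the clusters that joined it.
                  The parent inherits its jury and offset.
            \item \emph{Pairing.}
                  Take a poll.
                  Let $H$ consist of all clusters and of the edges between them that are not suspect or that meet an island.
                  Apply Lemma~\ref{lem:pairs} to $H$.
                  Give the clusters assigned to a pair $\{C',C''\}$ a common parent, with jury $J(C')\cup J(C'')$ and offset $(\theta(C')+\theta(C''))/2$.
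          \end{enumerate}
  \end{enumerate}
\end{algorithm}

\begin{theorem}
  \label{thm:noisy}
  For every $\eps\in(0,1]$, Algorithm~\ref{alg:noisy} runs in polynomial time and has quality $O(\log(2/\eps))$.
  Hence, with noisy predictions, Minimum Bisection and Sparsest Cut have expected approximation ratio $O(\log(2/\eps))$.
\end{theorem}

The proof rests on one quantity, the weight of the hidden cut at the islands.
Up to small errors, absorption makes progress proportional to this quantity, and pairing costs at most a constant times it.
The total progress in a round is at most the residual cut, so the quantity is small at the random time $\tau$.

\subsection{Required invariants}

For the analysis, define for every cluster
\[
  f(C):=\frac1{|J(C)|}\sum_{v\in J(C)}x^*_v,\qquad
  g(C):=\theta(C)+f(C),\qquad
  \sigma(C):=\sgn g(C).
\]
An edge of the contracted graph is \emph{cut} if its ends have different labels $\sigma$, so the cut edges weigh $R$.
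A cluster is \emph{mixed} if $|f(C)|<1/2$, and it is \emph{weak} in round $j$ if $|g(C)|<\mu_j$.
Let $M$ and $W$ be the volumes of the mixed clusters and of the weak clusters.
We write $R'$, $M'$, and $W'$ for the values after a step.

In this subsection, probabilities are conditional on the entire history before the step in question.
Once one cluster remains, we regard all later steps as doing nothing; all volumes and payments in those steps are zero.
If $K=n$, this holds from the start, so we may assume $K\ge\Gamma/\eps^2$.

\begin{lemma}
  \label{lem:invariant}
  Algorithm~\ref{alg:noisy} returns a cut tree in polynomial time.
  All offsets lie in $[-1/4,1/4]$, and every pairing step has $d_H(C)\ge d(C)/10$ for each cluster $C$.
  In every poll of round $j$, each cluster satisfies
  \[
    \Prb[|\widehat g(C)-g(C)|\ge\mu_j]\le\delta_j.
  \]
\end{lemma}

\begin{proof}
  An island keeps all its edges in $H$, and any other cluster keeps more than a tenth of its incident weight.
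  As $G$ is connected, Lemma~\ref{lem:pairs} applies.
  Distinct pairs are disjoint, so a pairing step at least halves the number of clusters, doubles the jury size, and keeps the juries disjoint.
  Thus the algorithm ends within $\lceil\log n\rceil$ rounds, and the juries polled in round $j$ have size $2^{j-1}K$.
  The offsets have absolute value at most $\sum_j2\mu_j<1/4$.

  The sign vector of a poll is independent of the history, so $\E[\widehat g(C)]=g(C)$.
  Hoeffding's inequality~\cite{Hoeffding63} bounds the probability in the statement by
  \[
    2\exp\big(-2^{j-1}K\eta_j^2\mu_j^2/2\big)
    \le2\exp\big(-\Gamma\cdot2^{j-14}j^{-12}\big)
    \le2\exp(-14j^3)\le\delta_j.\qedhere
  \]
\end{proof}

We will use two consequences.
A cluster that is not mixed is not weak and has $\sigma(C)=\sgn f(C)$.
A cluster that is not weak has $z(C)\ne\sigma(C)$ with probability at most $\delta_j$.

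\begin{lemma}
  \label{lem:sharpen}
  The sharpening step of round $j$, with payment $a$, satisfies
  \[
    M'=M,\qquad a\le M,\qquad\E[a]\le W+\delta_jM,\qquad\text{and}\qquad\E[W']\le\delta_jM.
  \]
\end{lemma}

\begin{proof}
  The juries do not change, so $M'=M$, and only mixed clusters can change label or be weak afterward.
  The new value of $g$ is $g(C)+2\mu_jz(C)$.
  A change of label therefore requires $z(C)\ne\sigma(C)$, which gives the bounds on $a$.
  If $|\widehat g(C)-g(C)|<\mu_j$, then $z(C)g(C)>-\mu_j$, and the new value of $g$ has absolute value greater than $\mu_j$.
  This gives the bound on $W'$.
\end{proof}

Let $q_C$ be the fraction of $d(C)$ carried by cut edges, so that $\sum_Cq_Cd(C)=2R$.
After a poll, set
\[
  X:=\sum_{\text{islands }C}q_Cd(C),
  \qquad\text{and}\qquad
  Y:=\sum_{\text{islands }C\text{ with }q_C<4/5}q_Cd(C),
\]
and let $Z$ be the weight of the cut edges that are not suspect.
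The quantities $Y$ and $Z$ measure the harm done by wrong verdicts.
The next lemma bounds them without reference to the total weight of the graph.

\begin{lemma}
  \label{lem:poll}
  A poll in round $j$ satisfies $\E[Y]\le20W+40\delta_jR$ and $\E[Z]\le W+2\delta_jR$.
\end{lemma}

\begin{proof}
  Call an edge \emph{misjudged} if it is cut or suspect, but not both.
  An edge with no weak end is misjudged with probability at most $2\delta_j$, and the edges with a weak end weigh at most $W$.
  This proves the bound on $Z$.

  Let $m_C$ be the weight of the misjudged edges at $C$, and let $\omega_C$ be the weight of the edges at $C$ that have a weak end.
  An island with $q_C<4/5$ has $m_C\ge d(C)/10$.
  Hence
  \[
    \E[Y]\le10\sum_Cq_C\E[m_C]\le10\sum_C\big(\omega_C+2\delta_jq_Cd(C)\big)\le20W+40\delta_jR.\qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:absorb}
  Conditional also on its poll, an absorption step with payment $a$, progress $P$, and balance $B$ satisfies
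  \[
    \E[a]=\frac X4,\qquad
    \E[P]\ge\frac X{20}-\frac{3Y}{10},\qquad\text{and}\qquad
    \E[B]\le\frac{3Y}2.
  \]
  Moreover, $\E[M']\le2M$ and $\E[W']\le2W$.
\end{lemma}

\begin{proof}
  Let $U$ be the set of clusters that join a cluster of the opposite label.
  An island $C$ belongs to $U$ with probability exactly $q_C/4$.
  Since $a=\vol(U)$, the first identity follows.

  The new residual cut is obtained by negating the labels in $U$.
  An edge changes status exactly when one of its ends lies in $U$, so
  \[
    -P\le\sum_{C\in U}(1-2q_C)d(C)+2\cdot w(\text{cut edges with both ends in }U).
  \]
  For an island $C$ and another cluster $C'$, the event $C,C'\in U$ requires that $C\in U$ and that $C'$ has heads.
  Its probability is at most $q_C/8$.
  Counting each cut edge from both ends, the last term has expectation at most $\sum_{\text{islands }C}q_C^2d(C)/8$.
  Therefore
  \[
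    -\E[P]\le\sum_{\text{islands }C}\frac{q_Cd(C)}4\Big(1-\frac{3q_C}2\Big)
    \le-\frac{X-Y}{20}+\frac Y4,
  \]
  because $1-3q_C/2\le-1/5$ when $q_C\ge4/5$.
  This proves the bounds on $P$ and on $B=a-5P$.

  Let $\mathcal B$ be the family of mixed clusters, or the family of weak clusters.
  A new cluster has the same property only if it inherits its jury and offset from a member of $\mathcal B$.
  A cluster $C$ joins a member of $\mathcal B$ with probability at most the fraction of $d(C)$ that leads to members of $\mathcal B$.
  The clusters that do so have expected volume at most $\vol(\mathcal B)$.
  Since $d$ is subadditive, the last two bounds follow.
\end{proof}

\begin{lemma}
  \label{lem:pairing}
  For a pairing step with payment $a$, put
  \[
    L:=\sum_Cd(C)\sum_{C'\in\Pi(C)}\one{\sigma(C)\ne\sigma(C')}.
  \]
  Then $a\le L$.
  Conditional also on the poll of the step,
  \[
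    \E[L]\le720\min\{R,X+Z\},\qquad
    \E[M']\le\E[L]+721M,\qquad
    \E[W']\le\E[L]+721W.
  \]
\end{lemma}

\begin{proof}
  The values $f$ and $g$ of a new cluster are the averages of those of its pair.
  If the two members of the pair have the same label, then the new cluster has that label.
  This proves $a\le L$.
  A cut edge of $H$ meets an island or is not suspect, so $\cut_H(\sigma)\le\min\{R,X+Z\}$.
  Lemma~\ref{lem:pairs} and $d(C)\le10d_H(C)$ give the bound on $L$.

  Let $\mathcal B$ be the family of mixed clusters, or the family of weak clusters.
  A new cluster can have the same property only if its pair has two different labels or meets $\mathcal B$.
  New clusters of the first kind have volume at most $L$.
  Those of the second kind have volume at most
  \[
    \vol(\mathcal B)+\sum_{C\notin\mathcal B}d(C)\cdot\one{\Pi(C)\cap\mathcal B\ne\emptyset}.
  \]
  Lemma~\ref{lem:pairs}, applied to the indicator of $\mathcal B$, bounds the expectation of the sum by $720\vol(\mathcal B)$.
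\end{proof}

\subsection{Approximation guarantee}

From now on, expectations are unconditional.
Let $\Psi$ be the expected value of $R+M$ for the initial forest, and put $e_j:=2^{-j}\Psi$.

To handle the random time $\tau$ in round $j$, imagine that $j^2$ absorption steps follow the sharpening step.
For $0\le t<j^2$, let $R_t$ and $W_t$ be the values after $t$ of these steps, and let $X_t$, $Y_t$, and $Z_t$ refer to the next poll.
The actual round follows this imagined run for $\tau$ steps and then uses the next poll for pairing.
The variable $\tau$ is independent of the imagined run.

\begin{lemma}
  \label{lem:errors}
  At the start of round $j$ we have $\delta_j\E[M]\le e_j$.
  For $0\le t<j^2$,
  \[
    \E[W_t]\le e_j,\qquad\E[Y_t]\le60e_j,\qquad\text{and}\qquad\E[Z_t]\le3e_j.
  \]
\end{lemma}

\begin{proof}
  Recall that $R'\le R+a$ and $X\le2R$.
  By Lemmas~\ref{lem:sharpen} and~\ref{lem:absorb}, a sharpening or absorption step at most doubles $\E[R+M]$.
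  By Lemma~\ref{lem:pairing}, a pairing step multiplies it by at most $1441<2^{11}$.
  Round $i$ thus multiplies it by at most $2^{i^2+11}$.
  If $\Psi_j$ denotes its value at the start of round $j$, then
  \[
    \delta_j\cdot2^{j^2}\Psi_j\le\delta_j\cdot2^{12j^3}\Psi\le e_j.
  \]
  This proves the first claim.
  The same lemmas give $\E[R_t]\le2^{t+1}\Psi_j$ and $\E[W_t]\le2^t\delta_j\Psi_j$.
  Hence both $\delta_j\E[R_t]$ and $\E[W_t]$ are at most $e_j$, and Lemma~\ref{lem:poll} gives the remaining bounds.
\end{proof}

\begin{lemma}
  \label{lem:round}
  Let $\Phi_j$ be the expected value of $A+5R$ just after the sharpening step of round $j$.
  There is an absolute constant $c$ such that
  \[
    \Phi_{j+1}\le\Big(1+\frac c{j^2}\Big)\Phi_j+cj^2e_j.
  \]
\end{lemma}

\begin{proof}
  The difference $\Phi_{j+1}-\Phi_j$ is the total expected balance of the absorption steps of round $j$, its pairing step, and the next sharpening step.
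  By Lemmas~\ref{lem:absorb} and~\ref{lem:errors}, each imagined absorption step has expected balance at most $90e_j$.
  As $\tau$ is independent of these steps, those actually performed contribute at most $90j^2e_j$.

  The total progress of the imagined run is at most $R_0$, and $\E[R_0]\le\Phi_j/5$.
  Summing the progress bound of Lemma~\ref{lem:absorb} gives
  \[
    \sum_{t<j^2}\E[X_t]\le20\E[R_0]+6\sum_{t<j^2}\E[Y_t]\le4\Phi_j+360j^2e_j.
  \]
  Since $\tau$ is uniform, Lemmas~\ref{lem:pairing} and~\ref{lem:errors} yield
  \begin{equation}
    \label{eq:pair-cost}
    \E[L]\le720\,\E[X_\tau+Z_\tau]\le720\Big(\frac{4\Phi_j}{j^2}+363e_j\Big).
  \end{equation}

  The pairing step pays at most $L$.
  After it, the clusters that are weak for round $j$ have expected volume at most $\E[L]+721e_j$.
  They include all clusters that are weak for round $j+1$, because $\mu_{j+1}<\mu_j$.
  By Lemmas~\ref{lem:sharpen} and~\ref{lem:errors}, the next sharpening step pays at most $\E[L]+721e_j+e_{j+1}$ in expectation.
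  By \eqref{eq:balance}, these two steps have total expected balance at most $12\E[L]+O(e_j)$.
  Substituting \eqref{eq:pair-cost} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
  Lemma~\ref{lem:invariant} gives the running time.
  Consider a block $Q$ of the initial forest and its cluster $C$.
  If $\sigma(Q)\ne\sigma(C)$, then $b(Q)\ge1/2$.
  If $C$ is mixed, then $b(Q)\ge1/4$.
  Using the subadditivity of $d$ and Lemma~\ref{lem:accounting}, the initial forest therefore satisfies
  \[
    A\le2\Lambda,\qquad M\le4\Lambda,\qquad\text{and}\qquad R\le k^*+2\Lambda.
  \]
  The first sharpening step has balance at most $6M$.
  By Lemma~\ref{lem:initial}, both $\Psi$ and $\Phi_1$ are $O(\log K)k^*$.
  Lemma~\ref{lem:round} now gives, for every $j$,
  \[
    \Phi_j\le\prod_{i\ge1}\Big(1+\frac c{i^2}\Big)\cdot\Big(\Phi_1+c\Psi\sum_{i\ge1}i^22^{-i}\Big)=O(\log K)k^*.
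  \]
  The final payment is at least $\cut_T(x^*)$, and its expectation is at most $\Phi_{\lceil\log n\rceil+1}$.
  Since $\log K=O(\log(2/\eps))$, the algorithm has the stated quality.
  Lemma~\ref{lem:applications} gives the approximation ratios.
\end{proof}

Although the advice is drawn only once, the guarantee can be amplified.
Split $\widetilde x$ into $h\ge2$ independent vectors of bias $\eps/h$ by Lemma~\ref{lem:splitting}, run the algorithm on each, and keep the best solution.
By Markov's inequality, its ratio is $O(\log(h/\eps))$ with probability at least $1-2^{-h}$.

\section{Optimality of the Trees}

The last result adapts the classical logarithmic lower bound for tree embeddings.
It holds regardless of running time.

\begin{theorem}
  \label{thm:lower}
  Let $0<\eps\le1/2$.
  In either model, every algorithm that outputs a cut tree has quality at least $\lfloor\log(1/\eps)\rfloor/144$, even for two labels.
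\end{theorem}

\begin{proof}
  Partial predictions can be turned into noisy ones by giving fair signs to the unrevealed vertices, so it suffices to treat partial predictions.
  Let $m:=\lfloor\log(1/\eps)\rfloor$, and let $G$ be the hypercube on $\{\pm1\}^m$ with unit weights.
  Let $x^i$ label each vertex by its $i$th coordinate, so $\cut_G(x^i)=2^{m-1}$.

  Fix a cut tree $T$ and, for each $i$, a labeling $\sigma^i$ attaining $\cut_T(x^i)$.
  Give the edge above $N$ the length $\lambda(N):=|\{i\mid\sigma^i(N)\ne\sigma^i(N\up)\}|$.
  The distance between two leaves is then at least their Hamming distance, and $\sum_i\cut_T(x^i)=\sum_Nd(N)\lambda(N)$.

  Divide the real line into intervals of length $m/16$ with a uniformly random shift.
  Delete each tree edge whose ends have their distances from the root in different intervals.
  The edge above $N$ is deleted with probability at most $16\lambda(N)/m$.
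  Every remaining component has diameter at most $m/8$.
  Its leaves thus lie in a Hamming ball of radius $m/8$, which has at most $2^{0.55m}$ points, since the binary entropy of $1/8$ is less than $0.55$.
  A set of $s$ vertices spans at most $\frac s2\log s$ edges of the hypercube~\cite{Hart76}.
  Hence at least $0.45m2^{m-1}$ edges of $G$ join different components, and each is counted in the capacity of a deleted tree edge.
  Taking expectations over the shift gives
  \[
    \frac1m\sum_{i=1}^m\cut_T(x^i)\ge\frac{0.45}{16}\,m2^{m-1}\ge\frac m{36}\cdot2^{m-1}.
  \]
  With probability $(1-\eps)^{2^m}\ge1/4$, no vertex is revealed, and then the distribution of $T$ does not depend on $x^*$.
  Some choice $x^*=x^i$ therefore has $\E[\cut_T(x^*)]\ge(m/144)k^*$.
\end{proof}

\section{Conclusion}

One weakly biased label per vertex suffices for a constant-factor approximation of Minimum Bisection with exact balance.
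More generally, Theorems~\ref{thm:partial}, \ref{thm:noisy}, and~\ref{thm:lower} show that the best quality of a cut tree is $\Theta(\log(2/\eps))$ in both advice models.
We made no attempt to optimize the constants, which are large.

Theorem~\ref{thm:lower} concerns trees and does not exclude better ratios by other methods.
Such ratios would, however, have consequences without advice.
For $\eps=1/n$, partial predictions are empty with probability at least $1/4$.
A ratio $o(\log(1/\eps))$ for Minimum Bisection in time polynomial in the input length and $1/\eps$ would therefore give a worst-case ratio $o(\log n)$.

Two questions remain.
Do Multicut and Correlation Clustering have constant-factor approximations under a noisy model with many labels?
Lemma~\ref{lem:absorb} relies on there being two labels, since an island whose neighbors all have different labels makes little progress by joining one of them.
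Does Theorem~\ref{thm:noisy} survive when the labels are only pairwise independent, as in~\cite{CdGLP24}?
Our polls need mutual independence to be independent of the forest on which they are taken.

\paragraph{AI methodologies.}
This paper, including its proofs, was written by Claude, an AI system.
It has not been independently refereed.

\end{document}
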